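# The core threshold to Berry–Esseen precision, and the refined scaling law for LDPC codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the probability that a random graph or hypergraph has a $k$-core, with error $O(n^{-1/2}\log^C n)$. The best previous error in any of these models was $O(n^{-1/4+o(1)})$. This identifies the $n^{-1/3}$ term of the finite-size expansion, which Dembo and Montanari posed as an open problem. For LDPC codes on the erasure channel, we prove the refined scaling conjecture for the block erasure probability with its conjectured error $O(n^{-1/3})$. We also show that the companion conjecture for the bit erasure probability is false, and we correct it.

## 1. Introduction

An edge of a hypergraph is a list of vertices, and each entry of the list is a *half-edge*. The *$k$-core* is the largest set of edges in which every vertex has degree $0$ or at least $k$, counted with multiplicity. Its *size* is its number of edges. Iterative decoding of an LDPC code on the erasure channel leaves undecoded exactly the 2-core of the hypergraph whose vertices are the checks and whose edges are the erased bits.

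### Previous results

- Pittel, Spencer and Wormald [PSW] found the $k$-core threshold of random graphs. Janson and Luczak [JL] proved that the hitting time is asymptotically normal, without a rate.
- Amraoui, Montanari, Richardson and Urbanke [AMRU] proved a Gaussian scaling law for LDPC codes. They conjectured a refined law, with a threshold shift of order $n^{-2/3}$ and error $O(n^{-1/3})$. We use its formulation in [AMU, Conjectures 1 and 2].
- Dembo and Montanari [DM] established the shift for the 2-core of a uniform hypergraph with independent edges. Their error is $O(n^{-\eta})$ for every $\eta<5/26$. They expected the next term to have order $n^{-1/3}$ and wrote: "Determining its form is an open problem" (Remark 2.4). They also left simple hypergraphs open (Remark 2.7).
- Szczegot [S] extended this to general density dependent Markov chains and to irregular edge sizes, and improved the error to every $\eta<1/4$.

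### New results

Let $\Phi$ be the standard normal distribution function and $Z$ a standard normal variable. For a two-sided Brownian motion $B$, let $V=\max_t(B(t)-t^2/2)$, attained at $t_V$. Put
$$\Omega=\mathbb EV\approx0.9962,\qquad \Gamma=\mathbb E|t_V|-\operatorname{Var}V .$$
Lemma 3 shows that $\Gamma>0$.

**Theorem 1.** Fix $r,k\ge2$ with $(r,k)\ne(2,2)$. Let $\Pi(z)=\mathbb P(\mathrm{Po}(z)\ge k-1)$. Let $\mu=\min_{z>0}z/\Pi(z)^{r-1}$, attained at $\zeta$. Put $y=\Pi(\zeta)$, $\theta=1/(r-1)$, $\chi=(1+\theta)y^r$, and
$$\alpha^2=\frac{\zeta y\,[\zeta(1-y)-\theta\chi]}{\chi^2},\qquad b=\frac1\chi\left(\frac{\zeta y\,\theta\,(k-1-\theta)^2}{\zeta-k+1+\theta}\right)^{1/3}.$$
On $n$ vertices, take either $m$ independent uniform $r$-tuples or a uniform simple $r$-uniform hypergraph with $m$ edges. Then, uniformly in $m$,
$$\mathbb P(k\text{-core}\neq\emptyset)=\Phi\!\left(\frac{m-\mu n/r+b\Omega n^{1/3}}{\sqrt{\alpha^2n-\Gamma b^2n^{2/3}}}\right)+O(n^{-1/2}\log^Cn).$$

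With $x=(m-\mu n/r)/(\alpha\sqrt n)$, the right side equals
$$\Phi(x)+\frac{b\Omega}{\alpha}\Phi'(x)\,n^{-1/6}+\frac{b^2}{2\alpha^2}\big(\mathbb EV^2-\mathbb E|t_V|\big)\Phi''(x)\,n^{-1/3}+O(n^{-1/2}\log^Cn).$$
The case $k=2$ solves both problems from [DM]. Expanding their approximation [DM, (2.18)] one step further would miss the term $\mathbb E|t_V|$, and would give a variance correction of the wrong sign.

Theorem 1 also says that the hitting time of the core is within Kolmogorov distance $O(n^{-1/2}\log^Cn)$ of a normal law. The hitting time is an integer, so this is optimal up to the logarithm.

**LDPC ensembles.** There are $n$ variable nodes, of which $n\Lambda_d+O(1)$ have degree $d$, for $2\le d\le D$. Put $\bar d=\sum d\Lambda_d$ and $\lambda(y)=\sum d\Lambda_dy^{d-1}/\bar d$.

- In a *standard* ensemble, $\rho(x)=\sum\rho_jx^{j-1}$ is a polynomial. There are $n\bar d\rho_j/j+O(1)$ checks of degree $j$, and sockets are matched uniformly.
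- In a *Poisson* ensemble, $\rho(x)=e^{\bar c(x-1)}$. Each variable socket independently picks one of $n\bar d/\bar c+O(1)$ checks.

Bits are erased independently with probability $\varepsilon$. We assume a single nondegenerate critical point. That is, for some $\varepsilon_*\in(0,1)$ the function
$$f(y)=y-1+\rho(1-\varepsilon_*\lambda(y))$$
is positive on $(0,1]$ except for one zero $y_*\in(0,1)$, and $\Delta=f''(y_*)>0$. This is the setting of the conjecture, whose formula for the shift is finite only if $\Delta>0$. Several critical points, which [S] allows, are not treated here.

Evaluate $\lambda,\lambda',\lambda''$ at $y_*$. Put $x_*=\varepsilon_*\lambda$, $w=\bar dx_*y_*$, $\theta=\lambda/(y_*\lambda')$, $\chi=\theta w/\varepsilon_*$ and $\nu=\varepsilon_*\sum\Lambda_dy_*^d$. Define
$$\alpha^2=\frac{\sigma_H^2+\theta^2\sigma_L^2-(1+\theta)^2w(1-\iota x_*y_*)}{\chi^2},\qquad b=\left(\frac{\varepsilon_*\lambda''^2}{\bar d^{\,2}\lambda^3\lambda'\Delta}\right)^{1/3}.\tag{1}$$
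Here
$$\sigma_L^2=\sum_d d^2\Lambda_d\,\varepsilon_*y_*^d(1-\varepsilon_*y_*^d),\qquad \sigma_H^2=\lim_{n\to\infty}\frac1n\sum_{\text{checks }v}\operatorname{Var}\big(Z'_v\mathbf 1_{Z'_v\ge2}\big).$$
In the standard case, $\iota=1$ and $Z'_v\sim\mathrm{Bin}(\deg v,x_*)$. In the Poisson case, $\iota=0$ and $Z_v'\sim\mathrm{Po}(\bar cx_*)$.

Fix $\gamma\in(0,1)$ and let $N$ be the number of undecoded bits. As in [AMU], the block and bit erasure probabilities due to large failures are
$$P_B=\mathbb P(N\ge\gamma\nu n),\qquad P_b=\mathbb E[N/n;\,N\ge\gamma\nu n].$$

**Theorem 2.** Let $z=\sqrt n\,(\varepsilon_*-b\Omega n^{-2/3}-\varepsilon)$. Uniformly in $\varepsilon\in[0,1]$,
$$P_B=\Phi\!\left(\frac{-z}{\sqrt{\alpha^2-\Gamma b^2n^{-1/3}}}\right)+O(n^{-1/2}\log^Cn).\tag{2}$$
For bounded $z$,
$$P_b=\nu\,\Phi(-z/\alpha)+\bar d\lambda\sqrt{\frac{2x_*}{\lambda'\Delta}}\;\mathbb E\sqrt{(\alpha Z-z)_+}\;n^{-1/4}+O(n^{-1/3}\log^Cn).\tag{3}$$

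The conjecture asserts that, for fixed $z$, both $P_B$ and $P_b/\nu$ equal $\Phi(-z/\alpha)(1+O(n^{-1/3}))$. By (2), this is true for $P_B$, and the exponent is sharp when $z\neq0$. By (3), it is false for $P_b$. The extra term comes from core-size fluctuations of order $n^{3/4}$, which were found for other models in [DM, Remark 2.6] and [JL].

### Method

We follow Janson's treatment [J] of the maximum number of runs in an evolving sequence. He randomizes time, rescales counts to obtain martingales, and magnifies the extremum on the scale $n^{-1/3}$.

The appearance of $V$ in such problems goes back to Barbour [Ba] and Daniels and Skyrme [DS]. A variance correction of the same relative order has been used for fibre bundles [MS]. Continuous-time peeling appears in [JL], and strong approximation near the critical time in [DM].

Two devices give the added precision. The first is an explicit linear statistic that is a martingale up to logarithmic error (Lemma 6). The second is to open the magnified window at a stopping time, chosen so that the parabola has a deterministic position inside it.

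## 2. Conventions and tools

An event holds *w.o.p.* (with overwhelming probability) if it fails with probability $O(n^{-p})$ for every $p$. We write $Y=\tilde O(a_n)$ if $|Y|\le a_n\log^Cn$ w.o.p. for some constant $C$. For processes, the bound holds simultaneously at all times considered. Our variables have polynomially bounded second moments, so exceptional events are negligible in expectations and conditional expectations. Kolmogorov distance is denoted by $d_K$.

We use three standard results.

- **Freedman's inequality.** Let a martingale start at $0$, with jumps at most $J$ in absolute value and predictable quadratic variation at most $v$. Its absolute value ever exceeds $x$ with probability at most $2\exp(-x^2/(2v+2Jx))$.
- **Strong approximation** [KMT]. A unit Poisson process $\mathcal P$ and a Brownian motion $W$ can be coupled so that $\mathbb P(\sup_{t\le n}|\mathcal P(t)-t-W(t)|>C\log n+x)\le Ce^{-x/C}$.
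- **Smoothing** [Bo, Lemma 1]. If $X'$ is independent of $X$, $\mathbb EX'^2\le a^2$, and $G$ is normal with variance $v$, then $d_K(X,G)\le2d_K(X+X',G)+Ca/\sqrt v$.

The maximizer $t_V$ is a.s. unique, $\mathbb P(|t_V|>K)\le Ce^{-cK^3}$, and $V$ has all moments [G].

**Lemma 3.** We have $\Gamma>0$, and $2\operatorname{Cov}(V,B(-K))=\mathbb E\min(|t_V|,K)$ for $K>0$.

*Proof.* The variable $V$ lies in the Gaussian Sobolev space $\mathbb D^{1,2}$, and its derivative in a Cameron–Martin direction $\psi$ is $\psi(t_V)$. For maxima over compact intervals this is standard [N, §2.1.7], and the tail bound on $t_V$ permits passage to the line. The squared norm of the gradient is therefore $|t_V|$.

The Gaussian Poincaré inequality gives $\operatorname{Var}V\le\mathbb E|t_V|$. Equality holds only for affine functionals of $B$. Since $V$ is nonnegative and nonconstant, it is not affine, so $\Gamma>0$.

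Gaussian integration by parts gives $\operatorname{Cov}(V,B(-K))=\mathbb E\psi(t_V)$, where $\psi(t)=\operatorname{Cov}(B(t),B(-K))=\min((-t)_+,K)$. The identity follows because $t_V$ is symmetric. ∎

## 3. Fixed degrees

### 3.1 Statement

Fix $k\ge2$ and nonnegative numbers $(\ell_d)_{2\le d\le D}$ and $(p_j)_{j\ge0}$ with $\sum p_je^j<\infty$ and $\sum d\ell_d=\sum jp_j=\mu>0$.

Take $v_d(0)$ edges of size $d$ and $c_j(0)$ vertices of degree $j$. Match the half-edges of the edges uniformly with those of the vertices. Assume that
$$|v_d(0)-n\ell_d|,\ |c_j(0)-np_j|\le\sqrt n\log^{C_0}n,\qquad\text{all degrees are at most }\log^2n.\tag{4}$$

Write $P_x\phi(j)=\mathbb E\phi(\mathrm{Bin}(j,x))$ and $\nabla\phi(j)=\phi(j)-\phi(j-1)$. Checking on $\phi(j)=z^j$ gives
$$P_xP_{x'}=P_{xx'},\qquad x\,\partial_xP_x\phi(j)=j\nabla P_x\phi(j).\tag{5}$$
Define
$$h(j)=j\mathbf 1_{j\ge k},\qquad \bar h(x)=\sum_jp_jP_xh(j),\qquad \lambda(y)=\frac1\mu\sum_dd\ell_dy^{d-1},\qquad\lambda_t=\lambda(e^{-t}),$$
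$$a(t)=\sum_dd\ell_de^{-dt},\qquad g(t)=-\frac{d}{dt}\log\lambda_t,\qquad q(t)=a(t)-\bar h(\lambda_t).$$
Then $ga=\sum d(d-1)\ell_de^{-dt}$ and $a'=-(1+g)a$.

**Assumption (A).** The function $q$ is positive on $[0,\infty)$ except for one zero $t_*>0$, and $q_2:=q''(t_*)>0$.

Put $y_*=e^{-t_*}$, $\lambda_*=\lambda(y_*)$, $w=a(t_*)$, $\theta=1/g(t_*)$, $\kappa=(1+\theta)w$ and $\nu=\sum\ell_dy_*^d$. The definitions and $q(t_*)=q'(t_*)=0$ give
$$\bar h(\lambda_*)=w,\qquad\lambda_*\bar h'(\lambda_*)=\kappa=\theta\sum_dd^2\ell_dy_*^d.\tag{6}$$
Finally, define
$$s^2=w\Big(k-2+\frac{\lambda\lambda''}{\lambda'^2}(y_*)\Big),\qquad b_0=(s^4/q_2)^{1/3},$$
$$\sigma_0^2=\sum_jp_j\operatorname{Var}h(\mathrm{Bin}(j,\lambda_*))+\theta^2\sum_dd^2\ell_dy_*^d(1-y_*^d)-\kappa^2\Big(\frac1w-\frac1\mu\Big),$$
$$M_0=\frac\kappa\mu\sum_ddv_d(0)-\theta\sum_ddv_d(0)y_*^d-\sum_jc_j(0)P_{\lambda_*}h(j).$$

We have $s^2>0$. Otherwise $k=2$ and $\lambda(y)=y$. In terms of $y=e^{-t}$, the function $q/y=\mu y-\sum jp_j(1-(1-y)^{j-1})$ would then be convex and vanish at $0$ and $y_*$, contradicting (A).

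**Theorem 4.** Assume (4) and (A), and fix $\gamma\in(0,1)$. Add any fixed list of at most $\log^{C_0}n$ extra edges, each of size at most $D$. Let $N$ be the size of the resulting $k$-core. Then $\sigma_0>0$ and
$$\mathbb P(N\ge\gamma\nu n)=\Phi\!\left(\frac{b_0\Omega n^{1/3}-M_0}{\sqrt{\sigma_0^2n-\Gamma b_0^2n^{2/3}}}\right)+\tilde O(n^{-1/2}).\tag{7}$$
If there are no extra edges, then also
$$\mathbb E\Big[\frac Nn-\nu;\ N\ge\gamma\nu n\Big]=w\sqrt{\frac2{q_2n}}\ \mathbb E\sqrt{(\sigma_0\sqrt nZ-M_0)_+}+\tilde O(n^{-1/3}).\tag{8}$$
The errors are uniform over the degree sequences and the extra edges.

### 3.2 Peeling in random time

Ignore the extra edges for now. Call a vertex and its half-edges *heavy* if its current degree is at least $k$, and *light* otherwise. The state consists of the current counts $v_d$ and $c_j$, $j\ge k$. Put
$$L=\sum dv_d,\qquad R=\sum d(d-1)v_d,\qquad H=\sum_{j\ge k}jc_j,\qquad Q=L-H.$$

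While $Q>0$, wait an exponential time of rate $L$, choose a light half-edge, reveal its edge, and delete that edge. When $Q=0$, what remains is the core. The revealed edge is size-biased, so each edge dies at a rate equal to its size. Its other half-edges are uniform among the remaining $L-1$.

We extend this chain to $Q\le0$ by using the following transitions in every state.

1. At rate $dv_d$, decrease $v_d$ by one. Draw $d-1$ objects without replacement from a pool of $\max(L-1,H)$ objects that contains the $H$ heavy half-edges. Delete the heavy half-edges drawn.
2. At rate $R\,(H/(L-1)-1)_+$, delete one uniform heavy half-edge.

A vertex whose degree drops below $k$ leaves the counts. While $Q>0$, this is exactly the peeling chain, whatever rule selects the light half-edge. In every state, each heavy half-edge is deleted at rate $R/(L-1)$, and the total jump rate is $O(n)$.

Fix $T>t_*$ with $\sum\ell_de^{-dT}<\gamma\nu$, and work on $[0,T]$. For a function $Y$ of time and state, let $\mathcal AY$ be its drift, that is, its time derivative plus the generator applied to it. Let $\mathcal VY=\sum\text{rate}\cdot(\text{jump of }Y)^2$ be its variance rate.

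Call $Y$ *tame* if its possible jumps are $\tilde O(1)$, $\partial_tY=\tilde O(n)$, and $\mathcal AY=\tilde O(\sqrt n)$. A tame process satisfies
$$Y(t)-Y(t')=\tilde O\big(1+\sqrt{n|t-t'|}\big).\tag{9}$$
To see this, stop when the defining bounds fail and apply Freedman's inequality to all pairs of points in a grid of mesh $1/n$. Each grid interval contains $\tilde O(1)$ jumps.

Let $p_j(t)=\sum_ip_i\,\mathbb P(\mathrm{Bin}(i,\lambda_t)=j)$, and put
$$X=\big((v_d)_d,\,H,\,c_k\big),\qquad \bar X(t)=\big((\ell_de^{-dt})_d,\ \bar h(\lambda_t),\ p_k(t)\big).$$

**Lemma 5.** Uniformly in $j\ge k$, $c_j(t)=np_j(t)+\tilde O(\sqrt n)$. The process $X-n\bar X$ is tame and is $\tilde O(\sqrt n)$.

*Proof.* Each $e^{dt}v_d(t)$ is a tame martingale. Hence $v_d=n\ell_de^{-dt}+\tilde O(\sqrt n)$, $L\asymp n$ w.o.p., and
$$R/L=g+\tilde O(n^{-1/2}).\tag{10}$$

Transitions that delete two heavy half-edges at one vertex have total rate $\tilde O(1)$. Suppose $\phi$ vanishes below $k$ and $|\phi(j)|\le j$. Then
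$$\mathcal A\sum_jc_j\phi(j)=-\frac RL\sum_jjc_j\nabla\phi(j)+\tilde O(1).\tag{11}$$
For fixed $t'$ and $t\le t'$, put $\phi_t=P_{\lambda_{t'}/\lambda_t}\phi$. By (5) and (11),
$$\mathcal A\sum_jc_j\phi_t(j)=\Big(g-\frac RL\Big)\sum_jjc_j\nabla\phi_t(j)+\tilde O(1).\tag{12}$$
By (10), the process $\sum c_j\phi_t(j)$ is tame. Take $\phi=\mathbf 1_{\{j\}}$ and compare times $0$ and $t'$. This gives $c_j(t')=np_j(t')+\tilde O(\sqrt n)$.

A union bound over $j\le\log^2n$ and over a grid of times $t'$ makes the estimate uniform. Larger $j$ contribute negligibly. Hence $X-n\bar X=\tilde O(\sqrt n)$.

By (11), up to $\tilde O(1)$,
$$\mathcal AH=-\frac RL\big(H+k(k-1)c_k\big),\qquad \mathcal Ac_k=\frac RL\big((k+1)c_{k+1}-kc_k\big).$$
By (5), the deterministic counterparts satisfy the same equations with $g$ in place of $R/L$. So $X-n\bar X$ has drift $\tilde O(\sqrt n)$ and is tame. ∎

In particular, $Q-nq$ is tame and $\tilde O(\sqrt n)$. Also $\mathcal AQ=F(X)+\tilde O(1)$, where
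$$F(X)=-\sum d^2v_d+\frac RL\big(H+k(k-1)c_k\big),$$
with $R/L=0$ if $L=0$. The function $F$ is homogeneous of degree one and smooth near $\bar X$, and $F(\bar X)=q'$. Taylor's formula and Lemma 5 show that
$$\xi(t):=F(X(t))-nq'(t)\quad\text{is tame and is }\tilde O(\sqrt n).\tag{13}$$

### 3.3 An approximate martingale

For $t\le t_*$, put $h_t=P_{\lambda_*/\lambda_t}h$ and
$$M(t)=\kappa\frac{L(t)}{a(t)}-\theta\sum_ddv_d(t)e^{-d(t_*-t)}-\sum_jc_j(t)h_t(j).$$
Then $M(0)=M_0$ and $M(t_*)=Q(t_*)$. The jumps of $M$ are bounded, because $0\le\nabla h_t\le k$.

**Lemma 6.** We have $\mathcal AM=\tilde O(1)$ and $\mathcal VM=n\eta(t)+\tilde O(\sqrt n)$. Here $\eta$ is a smooth nonnegative function with $\eta(t_*)=s^2$ and $\int_0^{t_*}\eta=\sigma_0^2$. In particular, $\sigma_0>0$.

*Proof.* The middle term of $M$ is a martingale. Since $\mathcal AL=-L-R$ and $(1/a)'=(1+g)/a$, equation (12) gives
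$$\mathcal AM=\Big(g-\frac RL\Big)\Big(\kappa\frac La-\sum_jjc_j\nabla h_t(j)\Big)+\tilde O(1).$$
By (5) and (6),
$$\sum_jjp_j(t)\nabla h_t(j)=\lambda_*\bar h'(\lambda_*)=\kappa.$$
So the second bracket is $\tilde O(\sqrt n)$, and (10) yields $\mathcal AM=\tilde O(1)$.

Transitions of type 2 have rate $\tilde O(\sqrt n)$, because $q\ge0$. When an edge of size $d$ dies and no heavy vertex is hit twice, $M$ jumps by
$$-\kappa d/a+\theta de^{-d(t_*-t)}+Y_1+\dots+Y_{d-1}.$$
Here $Y_i=\nabla h_t(j)$ if the $i$th draw lies at a heavy vertex of degree $j$, and $Y_i=0$ otherwise.

Up to total variation $\tilde O(n^{-1/2})$, the $Y_i$ are i.i.d. with mean $\kappa/a$ and second moment $m_2/a$, where $m_2(t)=\sum_jjp_j(t)(\nabla h_t(j))^2$. This gives the claimed variance rate with
$$\eta=\sum_dd\ell_de^{-dt}\Big[\Big(\theta de^{-d(t_*-t)}-\frac\kappa a\Big)^2+(d-1)\Big(\frac{m_2}a-\frac{\kappa^2}{a^2}\Big)\Big].\tag{14}$$
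Expanding and using (6),
$$\eta=\theta^2\sum_dd^3\ell_dy_*^{2d}e^{dt}+gm_2-\kappa^2(1/a)'.$$

The first and last terms integrate to the last two terms of $\sigma_0^2$. For the middle term, let $Z_t$ count the survivors among $j$ particles that die independently at rate $g(t)$. Then $h_t(Z_t)$ is a martingale. It has variance rate $gZ_t(\nabla h_t(Z_t))^2$ and terminal law $h(\mathrm{Bin}(j,\lambda_*))$. Summing over $j$ with weights $p_j$ shows that $\int_0^{t_*}gm_2$ is the first term of $\sigma_0^2$.

At $t_*$, the limiting $Y_i$ take only the values $1$ and $k$, and have mean $1+\theta$. Their variance is therefore $\theta(k-1-\theta)$. Under the weights $d\ell_dy_*^d/w$, the mean of $d-1$ is $1/\theta$ and the mean of $(d-1)(d-2)$ is $y_*^2\lambda''/\lambda$. So (14) gives
$$\eta(t_*)/w=(\theta^2y_*^2\lambda''/\lambda+\theta-1)+(k-1-\theta)=s^2/w.\qquad∎$$

### 3.4 The stopping time

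On $[0,T]$ we have $q(t)\ge c(t-t_*)^2$. By (9), we can fix $C_1\ge1$ so that, with $\delta=n^{-1/3}\log^{C_1}n$, w.o.p.
$$Q(t)>Q(t_*)\quad\text{for all }t\in[0,T]\text{ with }|t-t_*|\ge\delta/2.\tag{15}$$
Define
$$S(t)=n\int_t^{t_*}\eta-\frac{s^2}{q_2}\xi(t)-ns^2\delta,\qquad\tau=\inf\{t:S(t)\le0\}\wedge t_*.$$
By (13),
$$S(0)=n(\sigma_0^2-s^2\delta)+\tilde O(\sqrt n),\qquad t_*-\tau=\delta+\tilde O(n^{-1/2}),\qquad S(\tau)=\tilde O(1).\tag{16}$$
Since $n\delta^2=\tilde O(n^{1/3})$, the last relation gives $\xi(\tau)=nq_2(t_*-\tau-\delta)+\tilde O(n^{1/3})$. Apply (9) to $\xi$ and expand $q'$ at $t_*$. This yields
$$F(X(\tau+u))=nq_2(u-\delta)+\tilde O(n^{1/3}),\qquad0\le u\le2\delta.\tag{17}$$
With a deterministic time in place of $\tau$, the error here would have order $\sqrt n$.

**Lemma 7.** $d_K\big(M(\tau),\,M_0+\sqrt{S(0)}\,Z\big)=\tilde O(n^{-1/2})$.

*Proof.* We adapt Bolthausen's self-bounding argument [Bo]. Denote the distance by $\mathfrak d$.

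By Lemma 6, (9), (13) and (16), there is $J=\log^Cn$ with $C\ge1$ such that the following hold w.o.p. for all $t\le\tau$:

- the possible jumps of $M$ and $S$ are at most $J$ in absolute value;
- $|\mathcal AM|\le J$ and $|\mathcal AS+\mathcal VM|\le J\sqrt n$;
- $|M(\tau)-M(t)|$ and $|S(t)-n\int_t^\tau\eta|$ are at most $J\sqrt{1+n(\tau-t)}$.

The constants $C$ below do not depend on $J$. Put $\tilde S=S+J^{12}$ and $x_u=J^{12}+nu$. Since $\eta\ge0$ and $\eta(t_*)>0$, we have $\int_t^\tau\eta\asymp\tau-t$. Hence $\tilde S(t)\asymp x_{\tau-t}$ w.o.p.

Fix $z$. Let $\Psi(m,x)=\Phi((z-m)/\sqrt x)$ for $x\ge1$, extended to $x<1$ as a bounded function with bounded derivatives. For $x\ge1$ we have $\Psi_x=\frac12\Psi_{mm}$. With $\psi(u)=1/(1+u^2)$, we also have
$$|\Psi_{mmm}|+|\Psi_{mx}|+|\Psi_{xx}|\le Cx^{-3/2}\psi\big((z-m)/\sqrt x\big).$$
Expand each jump by Taylor's formula. The leading terms of the drift of $\Psi(M,\tilde S)$ are $\Psi_m\mathcal AM+\Psi_x(\mathcal AS+\mathcal VM)$. Therefore, w.o.p.,
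$$|\mathcal A\Psi(M,\tilde S)|\le C\left[\frac J{\tilde S^{1/2}}+\frac{J\sqrt n}{\tilde S}+\frac{nJ^3}{\tilde S^{3/2}}\,\psi\Big(\frac{z-M}{\tilde S^{1/2}}\Big)\right].$$
The first two terms integrate over $[0,\tau]$ to $\tilde O(n^{-1/2})$.

For the third term, the inequality $1+(u+v)^2\le2(1+u^2)(1+v^2)$ gives
$$\psi\Big(\frac{z-M(t)}{\tilde S(t)^{1/2}}\Big)\le CJ^2\psi\Big(\frac{z-M(\tau)}{\sqrt{x_{\tau-t}}}\Big).$$
The function $\psi$ is integrable with total variation $2$, and $S(0)\asymp n$. So for each deterministic $u$,
$$\mathbb E\,\psi\big((z-M(\tau))/\sqrt{x_u}\big)\le2\mathfrak d+C\sqrt{x_u/n}.\tag{18}$$
Substitute $u=\tau-t$ pathwise and extend the integral to $[0,t_*]$. The expected integral of the third term is then at most
$$CJ^5\int_0^{t_*}nx_u^{-3/2}\big(\mathfrak d+\sqrt{x_u/n}\big)\,du\le C\mathfrak d/J+\tilde O(n^{-1/2}).$$

Dynkin's formula now gives
$$\big|\mathbb E\Psi(M(\tau),\tilde S(\tau))-\Psi(M_0,\tilde S(0))\big|\le C\mathfrak d/J+\tilde O(n^{-1/2}).$$
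Replacing $\tilde S(\tau)$ by $J^{12}$ costs at most $CJ^{-11}$ times the left side of (18) at $u=0$. Replacing $\tilde S(0)$ by $S(0)$ costs $\tilde O(1/n)$. All bounds are uniform in $z$. So, with $Z'$ an independent standard normal,
$$d_K\big(M(\tau)+J^6Z',\ M_0+\sqrt{S(0)}Z\big)\le C\mathfrak d/J+\tilde O(n^{-1/2}).$$
The smoothing inequality gives $\mathfrak d\le2C\mathfrak d/J+\tilde O(n^{-1/2})$. Since $J\to\infty$, the lemma follows. ∎

### 3.5 The critical window

Let $\mathcal F_\tau$ be the history up to time $\tau$.

**Lemma 8.** On an extended probability space there is a Brownian motion $W$, independent of $\mathcal F_\tau$, such that
$$Q(\tau+u)=M(\tau)+\tfrac12nq_2(u-\delta)^2+s\sqrt n\,W(u)+\tilde O(1),\qquad0\le u\le2\delta.$$

*Proof.* The jumps of $Q$ lie in a fixed finite set of integers. A jump of size $i$ has rate $G_i(X)+\tilde O(1)$. Here $G_i$ is obtained by replacing $L-1$ with $L$ and treating the draws as independent. Each draw then lowers $H$ by $k$, $1$ or $0$, with probabilities proportional to $kc_k$, $H-kc_k$ and $(L-H)_+$. The functions $G_i$, which include the type 2 transitions, are homogeneous of degree one and Lipschitz near $\bar X$.

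Define the $\mathcal F_\tau$-measurable functions
$$\hat X(u)=X(\tau)+n\big(\bar X(\tau+u)-\bar X(\tau)\big),\qquad\hat G_i(u)=G_i(\hat X(u))_+.$$
By (9), $X(\tau+u)=\hat X(u)+\tilde O(n^{1/3})$. So the true rates equal $\hat G_i(u)+\tilde O(n^{1/3})$. Moreover,
$$\sum_ii\hat G_i(u)=nq_2(u-\delta)+\tilde O(n^{1/3}),\qquad\sum_ii^2\hat G_i(u)=ns^2+\tilde O(n^{2/3}).\tag{19}$$
The first relation follows from (17). For the second, use $\hat X(u)=n\bar X(t_*)+\tilde O(n^{2/3})$ and $\sum i^2G_i(\bar X(t_*))=\eta(t_*)$. The latter holds because $M$ and $Q$ are the same function of the state at time $t_*$.

Generate the jumps of size $i$ after $\tau$ as the points of a planar Poisson process lying below the graph of their rate. Use independent processes for different $i$. Let $\mathcal P_i(u)$ count instead the points below $\hat G_i$ up to time $u$.

Given $\mathcal F_\tau$, the $\mathcal P_i$ are independent Poisson processes. The points on which the two constructions disagree have total intensity $\tilde O(\delta n^{1/3})=\tilde O(1)$. By Freedman's inequality,
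$$Q(\tau+u)=Q(\tau)+\sum_ii\mathcal P_i(u)+\tilde O(1).$$

Apply the strong approximation to each $\mathcal P_i$, conditionally on $\mathcal F_\tau$. Up to $\tilde O(1)$, the centred sum becomes
$$\int_0^u\Big(\sum_ii^2\hat G_i\Big)^{1/2}dW.$$
Given $\mathcal F_\tau$, the process $W$ is a standard Brownian motion, so it is independent of $\mathcal F_\tau$.

By (19), the integrand is $s\sqrt n+\tilde O(n^{1/6})$. Replacing it by $s\sqrt n$ changes the integral by a conditionally Gaussian martingale of variance $\tilde O(n^{1/3}\delta)=\tilde O(1)$. Integrating the drift in (19), we obtain the lemma with $Y_0=Q(\tau)-\frac12nq_2\delta^2$ in place of $M(\tau)$.

Finally, take $u=t_*-\tau=\delta+\tilde O(n^{-1/2})$ and condition on $\mathcal F_\tau$. By Lemma 6,
$$Y_0=\mathbb E[Q(t_*)\mid\mathcal F_\tau]+\tilde O(1)=\mathbb E[M(t_*)\mid\mathcal F_\tau]+\tilde O(1)=M(\tau)+\tilde O(1).\qquad∎$$

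### 3.6 Proof of Theorem 4

**The minimum of $Q$.** By (15) and (16), the minimum over $[0,T]$ is w.o.p. attained in $[\tau,\tau+2\delta]$. Put $u_0=(s^2/(nq_2^2))^{1/3}$ and $K=\delta/u_0\asymp\log^{C_1}n$. Then
$$nq_2u_0^2=s\sqrt{nu_0}=b_0n^{1/3},\qquad b_0^2n^{2/3}K=ns^2\delta.$$
The process $B(t)=(W(\delta)-W(\delta+u_0t))/\sqrt{u_0}$ is a two-sided Brownian motion on $[-K,K]$. Extend it independently to $\mathbb R$. Since $|t_V|\le K$ w.o.p., Lemma 8 gives
$$\min_{[0,T]}Q=M(\tau)-b_0n^{1/3}U+\tilde O(1),\qquad U=V-B(-K),$$
where $U$ is independent of $M(\tau)$. By Lemma 3,
$$\mathbb EU=\Omega,\qquad\operatorname{Var}U=K-\Gamma+O(1/n),\qquad\mathbb E|U|^3=\tilde O(1).$$
For deterministic $z=\tilde O(1)$, Lemma 7 gives
$$\mathbb P\Big(\min_{[0,T]}Q\le z\Big)=\mathbb E\,\Phi\Big(\frac{b_0n^{1/3}U-M_0}{\sqrt{S(0)}}\Big)+\tilde O(n^{-1/2}).$$
Replace $U$ by a normal variable with the same mean and variance. By Taylor's formula, this costs $\tilde O((n^{-1/6})^3)$. The total variance becomes
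$$S(0)+b_0^2n^{2/3}\operatorname{Var}U=\sigma_0^2n-\Gamma b_0^2n^{2/3}+\tilde O(\sqrt n).$$
So $\mathbb P(\min Q\le z)$ equals the right side of (7).

**Proof of (7).** Let $T_0$ be the first time that $Q\le0$. Then $Q(T_0)=0$. If $T_0\le T$, then $nq(T_0)=\tilde O(\sqrt n)$, so $u:=t_*-T_0=\tilde O(n^{-1/4})$. The core without the extra edges then has size
$$\sum_dv_d(T_0)=\nu n+wnu+\tilde O(\sqrt n).\tag{20}$$
Hence, w.o.p., $\min Q\le0$ implies $N\ge\gamma\nu n$.

Conversely, let $z=\tilde O(1)$ be the total degree of the vertices touched by extra edges. Choose light half-edges away from these vertices whenever possible. If $\min Q>z$, this is possible throughout $[0,T]$, so no deleted edge belongs to the core of the enlarged hypergraph. By the choice of $T$, we then have $N<\gamma\nu n$ w.o.p. This proves (7).

**Proof of (8).** Put $\hat u=\sqrt{2(-Q(t_*))_+/(nq_2)}$, which vanishes if $T_0>T$. We claim that $u=\hat u+\tilde O(n^{-1/3})$ on $\{T_0\le T\}$.

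If $|u|<\delta/2$, then (9) gives $Q(t_*)=\tilde O(n^{1/3})$. So both $u$ and $\hat u$ are $\tilde O(n^{-1/3})$.

Otherwise (15) gives $Q(t_*)<0$, and hence $u\ge\delta/2$. By (9),
$$0=Q(T_0)=Q(t_*)+\tfrac12nq_2u^2+\tilde O(\sqrt{nu}+nu^3).$$
Thus $|u-\hat u|\le|u^2-\hat u^2|/u=\tilde O((nu)^{-1/2}+u^2)=\tilde O(n^{-1/3})$, as claimed.

By (20), the left side of (8) is $w\,\mathbb E\hat u+\tilde O(n^{-1/3})$. We now make three replacements in $\hat u$.

1. Replace $Q(t_*)$ by $M(\tau)$. They differ by $\tilde O(n^{1/3})$. Since $|\sqrt{x_+}-\sqrt{x'_+}|\le\sqrt{|x-x'|}$, this costs $\tilde O(n^{-1/3})$.
2. Replace $M(\tau)$ by $M_0-\sqrt{S(0)}Z$. Use Lemma 7 and $\mathbb E\sqrt{Y_+}=\int_0^\infty\mathbb P(Y>x^2)\,dx$. Only $x=\tilde O(n^{1/4})$ matters, so this costs $\tilde O(n^{-3/4})$.
3. Replace $\sqrt{S(0)}$ by $\sigma_0\sqrt n$. They differ by $\tilde O(n^{1/6})$, so this costs $\tilde O(n^{-5/12})$.

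This proves (8). ∎

## 4. Random degrees

### 4.1 Averaging

We treat three models together: (a) standard LDPC ensembles, (b) Poisson ensembles, and (c) $m$ independent $r$-tuples. In (a) and (b), take $k=2$, $\ell_d=\varepsilon_*\Lambda_d$ and $\mu=\varepsilon_*\bar d$. In (c), take $\ell_r=\mu/r$ and omit all terms containing $\iota$. Assumption (A) is checked in §4.2 and §4.3.

The probabilities in Theorem 1 and in (2) are monotone in $m$ and in $\varepsilon$. We may therefore assume that $|m-\mu n/r|\le\sqrt n\log n$, respectively $|\varepsilon-\varepsilon_*|\le n^{-1/2}\log n$.

Condition on the edge sizes, and let $L=n\mu+\tilde O(\sqrt n)$ be their sum. The vertex degrees are distributed as independent variables $Z_v$ with $\mathbb E\sum Z_v=L$, conditioned on $\sum Z_v=L$. In (a), the $Z_v$ are binomial with a common success probability. In (b) and (c), they are i.i.d. Poisson.

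Let $p_j=\lim n^{-1}\sum_v\mathbb P(Z_v=j)$. The conditioning event has probability $\asymp n^{-1/2}$, so Chernoff bounds give (4) w.o.p. Given the degrees, the matching of half-edges is uniform. It remains to find the law of $M_0$.

Put $\phi=P_{\lambda_*}h$. For the unconditioned $Z_v$, thinning and (6) give
$$e(L):=\mathbb E\sum_v\phi(Z_v)=n\bar h\Big(\frac{\lambda_*L}{n\mu}\Big)+O(1)=nw+\frac\kappa\mu(L-n\mu)+\tilde O(1).$$
With $\Xi=\sum\phi(Z_v)-e(L)$, it follows that
$$M_0=-\theta\Big(\sum_ddv_d(0)y_*^d-nw\Big)-\Xi+\tilde O(1).\tag{21}$$

The laws of $(Z_v)$ form an exponential family with statistic $\sum Z_v$. Hence the regression coefficient of $\Xi$ on $\sum Z_v$ is $e'(L)=\kappa/\mu+\tilde O(n^{-1/2})$. Also $\operatorname{Var}\sum Z_v=n\mu(1-\iota\varepsilon_*)+\tilde O(\sqrt n)$. So the residual variance is $n\sigma_1^2+\tilde O(\sqrt n)$, where
$$\sigma_1^2=\lim\frac1n\sum_v\operatorname{Var}\phi(Z_v)-\frac{\kappa^2(1-\iota\varepsilon_*)}\mu.$$
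We claim that for $|u|\le\log n$,
$$\mathbb E\Big[e^{iu\Xi/\sqrt n}\,\Big|\,\sum Z_v=L\Big]=e^{-\sigma_1^2u^2/2}+\tilde O(n^{-1/2}).\tag{22}$$
By Fourier inversion (Bartlett's formula), the left side is $I(u)/I(0)$, where
$$I(u)=\int_{-\pi}^\pi\mathbb E\exp\Big(iu\Xi/\sqrt n+i\omega\big(\textstyle\sum Z_v-L\big)\Big)\,d\omega.$$
We have $\phi(0)=\phi(1)=0$, and $\mathbb P(Z_v=0)$ and $\mathbb P(Z_v=1)$ are bounded below. So the integrand has modulus at most $e^{-cn\omega^2}$.

For $|\omega|\le n^{-1/2}\log n$, expand the logarithm of each independent factor to second order. The integrand is $1+\tilde O(n^{-1/2})$ times the Gaussian characteristic function with the same covariances. Integrating over $\omega$ proves (22).

In (a) and (b), the sum in (21) consists of independent bounded terms. Its variance is $n\sigma_2^2+\tilde O(\sqrt n)$, with $\sigma_2^2=\varepsilon_*(1-\varepsilon_*)\sum d^2\Lambda_dy_*^{2d}$. In (c), it is deterministic and $\sigma_2=0$. The first term of (21) has mean $-\Theta+O(1)$, where
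$$\Theta=\chi n(\varepsilon-\varepsilon_*)\ \text{ in (a) and (b)},\qquad\Theta=\chi(m-\mu n/r)\ \text{ in (c)}.$$
Thus, for $|u|\le\log n$, the characteristic function of $(M_0+\Theta)/\sqrt n$ is $\exp(-(\sigma_1^2+\theta^2\sigma_2^2)u^2/2)+\tilde O(n^{-1/2})$.

After adding an independent normal variable with variance bounded below, this becomes a Kolmogorov bound $\tilde O(n^{-1/2})$. Indeed, in the inversion formula for distribution functions, the range $|u|>\log n$ is negligible. The range $1/n\le|u|\le\log n$ costs one logarithm. For $|u|<1/n$, the two characteristic functions differ by $\tilde O(|u|)$.

Averaging (7) and (8) therefore gives
$$\mathbb P(N\ge\gamma\nu n)=\Phi\!\left(\frac{\Theta+b_0\Omega n^{1/3}}{\sqrt{\sigma^2n-\Gamma b_0^2n^{2/3}}}\right)+\tilde O(n^{-1/2}),\tag{23}$$
$$\mathbb E\Big[\frac Nn-\nu;\ N\ge\gamma\nu n\Big]=w\sqrt{\frac2{q_2n}}\ \mathbb E\sqrt{(\sigma\sqrt nZ+\Theta)_+}+\tilde O(n^{-1/3}),\tag{24}$$
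where $\sigma^2=\sigma_0^2+\sigma_1^2+\theta^2\sigma_2^2$. Formula (23) still allows fixed extra edges.

By the law of total variance,
$$\sigma^2=\sigma_H^2+\theta^2\sigma_L^2-\kappa^2(1/w-\iota/\bar d).\tag{25}$$
Here $\sigma_H^2=\lim n^{-1}\sum\operatorname{Var}h(Z'_v)$, where $Z_v'$ is the $\lambda_*$-thinning of $Z_v$. In (a) and (b), $\sigma_H^2$ and $\sigma_L^2$ are as in (1). In (c), $\sigma_L^2=rw(1-y_*^r)$.

### 4.2 Proof of Theorem 2

Here $\bar h(x)=\bar d\varepsilon_*x\,(1-\rho(1-\varepsilon_*x))$. Hence $q=\bar d\varepsilon_*\lambda(y)f(y)$ with $y=e^{-t}$. So (A) holds, and
$$q_2=\bar dx_*y_*^2\Delta,\qquad s^2=w\lambda\lambda''/\lambda'^2,\qquad\chi=\bar d\lambda^2/\lambda'.$$
Substitution shows that $\sigma/\chi$ and $b_0/\chi$ are the constants $\alpha$ and $b$ of (1). Thus (23) is (2).

In (24), we have $\Theta=-\chi\sqrt n\,(z+b\Omega n^{-1/6})$ and $w\sqrt{2\chi/q_2}=\bar d\lambda\sqrt{2x_*/(\lambda'\Delta)}$. The function $z\mapsto\mathbb E\sqrt{(\alpha Z-z)_+}$ is smooth, so dropping $b\Omega n^{-1/6}$ costs $O(n^{-5/12})$. Adding $\nu P_B$ gives (3). ∎

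**The shift is the conjectured one.** Evaluate $\rho'$ and $\rho''$ at $1-x_*$. Then $\varepsilon_*\lambda'\rho'=1$ and $\Delta=\varepsilon_*^2\lambda'^2\rho''-\varepsilon_*\lambda''\rho'$. In [AMU, Conjecture 2], $r_2^*=x_*^2\rho'$ and $r_3^*=x_*^3\rho''/2$. The bracket in the numerator there equals $-x_*^3\lambda''\rho'$, and the bracket in the denominator equals $x_*^3\Delta/\varepsilon_*$. Their expression for $\beta/\Omega$ therefore reduces to our $b$.

### 4.3 Proof of Theorem 1

**Constants.** We have $q(t)=z\,(e^{-t}-\Pi(z))$ with $z=\mu e^{-(r-1)t}$. The ratio
$$\frac{\Pi(z)}{z\Pi'(z)}=\sum_{i\ge0}\frac{(k-2)!\,z^i}{(k-1+i)!}$$
has positive derivative and increases from $1/(k-1)<r-1$ to infinity. So $z/\Pi(z)^{r-1}$ has a unique, nondegenerate minimum, at which $\zeta\Pi'(\zeta)=\theta y$. This gives (A), with $y_*=y$ and $w=\zeta y$.

Using $z\Pi''=(k-2-z)\Pi'$, we obtain
$$q_2=w(\zeta-k+1+\theta)/\theta,\qquad s^2=w(k-1-\theta).$$
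For $Y\sim\mathrm{Po}(\zeta)$, we have $\mathbb Eh(Y)=w$ and $\mathbb E[Y(Y-1);Y\ge k]=\zeta^2(\Pi+\Pi')(\zeta)=w(\zeta+\theta)$. Hence $\sigma_H^2=w(1+\theta+\zeta-w)$, and (25) gives $\sigma^2=w[\zeta(1-y)-\theta\chi]$. So $\alpha=\sigma/\chi$ and $b=b_0/\chi$ are as stated.

**Small cores.** A core with $i$ edges spans at most $j=\lfloor ri/k\rfloor$ vertices. For $m=O(n)$ independent edges, a core of size $i$ has probability at most
$$\binom mi\binom nj(j/n)^{ri}\le C^i(i/n)^{(r-1)i-j}.$$
The exponent is a positive integer and is at least $i/3$. For $\gamma$ small enough, the sum over $1\le i\le\gamma\nu n$ is $O(1/n)$. Together with (23), this proves the theorem for independent edges.

**Simple hypergraphs.** Generate the edges one at a time as ordered tuples. The $i$th tuple is uniform among those that neither repeat a vertex nor reorder an earlier edge. The forbidden fraction $\pi_i$ is deterministic and $O(1/n)$.

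This model is the independent model conditioned on an event of probability $\prod(1-\pi_i)\ge c$. So small cores again have probability $O(1/n)$.

The law of the $i$th tuple, given the past, is
$$\frac1{1-\pi_i}\,\mathsf U-\frac{\pi_i}{1-\pi_i}\,\mathsf F_i,$$
where $\mathsf U$ is uniform on all tuples and $\mathsf F_i$ is uniform on the forbidden ones. To sample $\mathsf F_i$, toss a coin of deterministic bias. According to the outcome, take either a uniform tuple with a repeated vertex, or a random reordering of a uniformly chosen earlier edge. This description defines $\mathsf F_i$ for every history.

Multiplying out expresses the simple model as a signed combination $\sum_{I\subseteq[m]}\omega_I\mathbb P_I$. Under $\mathbb P_I$, steps in $I$ use $\mathsf F_i$ and the other steps use $\mathsf U$. The weights satisfy
$$\sum_I\omega_I=1,\qquad\sum_{|I|=j}|\omega_I|\le C^{j+1}/j!.$$
Sets with $|I|>\log n$ are therefore negligible.

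For any other $I$, condition on the indices copied, on the edges with those indices, and on the edges indexed by $I$. What remains is $m-O(\log n)$ independent uniform edges, together with $O(\log n)$ fixed extra edges. Formula (23) applies to this hypergraph, and changing $m$ by $O(\log n)$ alters it by $\tilde O(n^{-1/2})$. Summing with the weights $\omega_I$ completes the proof. ∎

As a numerical check, for graphs Theorem 1 gives $\alpha^2\approx0.763$ when $k=3$ and $\alpha^2\approx0.885$ when $k=4$. These agree with the values in [JL].

## References

- [AMRU] A. Amraoui, A. Montanari, T. Richardson, R. Urbanke, Finite-length scaling for iteratively decoded LDPC ensembles. *IEEE Trans. Inform. Theory* 55 (2009). arXiv:cs/0406050.
- [AMU] A. Amraoui, A. Montanari, R. Urbanke, How to find good finite-length codes: from art towards science. arXiv:cs/0607064.
- [Ba] A. D. Barbour, A note on the maximum size of a closed epidemic. *J. Roy. Statist. Soc. B* 37 (1975).
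- [Bo] E. Bolthausen, Exact convergence rates in some martingale central limit theorems. *Ann. Probab.* 10 (1982).
- [DM] A. Dembo, A. Montanari, Finite size scaling for the core of large random hypergraphs. *Ann. Appl. Probab.* 18 (2008). arXiv:math/0702007.
- [DS] H. E. Daniels, T. H. R. Skyrme, The maximum of a random walk whose mean path has a maximum. *Adv. Appl. Probab.* 17 (1985).
- [G] P. Groeneboom, Brownian motion with a parabolic drift and Airy functions. *Probab. Theory Related Fields* 81 (1989).
- [J] S. Janson, Sorting using complete subintervals and the maximum number of runs in a randomly evolving sequence. arXiv preprint (2007).
- [JL] S. Janson, M. J. Luczak, Asymptotic normality of the $k$-core in random graphs. *Ann. Appl. Probab.* 18 (2008). arXiv:math/0612827.
- [KMT] J. Komlós, P. Major, G. Tusnády, An approximation of partial sums of independent RV's and the sample DF, I and II. *Z. Wahrsch. Verw. Gebiete* 32 (1975) and 34 (1976).
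- [MS] L. N. McCartney, R. L. Smith, Statistical theory of the strength of fiber bundles. *J. Appl. Mech.* 50 (1983).
- [N] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed. Springer, 2006.
- [PSW] B. Pittel, J. Spencer, N. Wormald, Sudden emergence of a giant $k$-core in a random graph. *J. Combin. Theory B* 67 (1996).
- [S] K. Szczegot, Sharp approximation for density dependent Markov chains. arXiv:0908.2088.
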